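\documentclass[12pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Clique}{\#Clique}
\newcommand{\pcount}[1]{\textup{\textbf{p-\#}\textsc{#1}}}
\newcommand{\pdec}[1]{\textup{\textbf{p-}\textsc{#1}}}
\newcommand{\minstar}{\operatorname{min}^{*}}
\newcommand{\Wone}{\textup{W[1]}}
\newcommand{\sWone}{\textup{\#W[1]}}

\begin{document}

\title{Unbounded treewidth in parameterised subgraph counting problems, without grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meeks proved that counting the $k$-vertex induced subgraphs with a given property is \sWone-complete whenever the edge-minimal graphs with that property have unbounded treewidth, and that the multicolour decision and approximate counting problems are then intractable too. Her proof rests on the Excluded Grid Theorem. We give a short proof of these results, in full generality, which quotes no graph theory other than Menger's theorem. Each vertex of a clique is written as a string of digits, and its digits are sent through the pattern along disjoint paths. Different systems of paths may then overlap arbitrarily, so no grid or grid-like minor has to be found.
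\end{abstract}

\section{Introduction}

Much of parameterised counting complexity, since the work of Flum and Grohe \cite{FG}, has dealt with questions of the following form, for a fixed property $\Phi$ of labelled graphs.

\begin{quote}
\textit{Input:} A graph $G$ and a positive integer $k$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} For how many $k$-tuples of distinct vertices does the induced subgraph have property $\Phi$?
\end{quote}

Meeks \cite{Meeks} gave a general criterion for such a problem to be hard. If $\Phi$ is computable and its edge-minimal graphs have unbounded treewidth, then:
\begin{enumerate}
\item exact counting is \sWone-complete, with or without colours;
\item the multicolour decision problem is \Wone-complete; and
\item the multicolour counting problem has no efficient approximation scheme, unless \Wone{} equals FPT under randomised reductions.
\end{enumerate}
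The aim of this paper is to prove these three statements by elementary means. Apart from the completeness of the clique problem for \Wone{} and \sWone, the only result we take on trust in their proof is Menger's theorem.

The idea is as follows. To encode the search for a $k$-clique of an $n$-vertex graph in a pattern $H$, one stores the $k$ unknown vertices at various places in $H$, so that every two of them appear together somewhere. Copies of the same unknown are kept equal by connecting them along paths of $H$. The reduction is efficient if each vertex of $H$ stores $O(\log n)$ bits. There are about $k^2$ connections to make, and a grid minor is normally used to stop too many of them from passing through one vertex. Instead, we cut each unknown into $k^2$ digits, and make each connection with $k^2$ disjoint paths, one for each digit. A connection then places about $(\log n)/k^2$ bits on any one vertex, so it does no harm if all the connections pass through that vertex. Disjoint paths are therefore needed for only one connection at a time, and Menger's theorem supplies them.

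Section~\ref{prelim} contains the definitions. In Section~\ref{landscape} we review earlier proofs, say which ideas we have borrowed from them, and record two routine reductions. The proof itself is in Section~\ref{new}, and Section~\ref{future} closes with some remarks on its scope.

\section{Preliminaries}
\label{prelim}

\subsection{Notation and Definitions}

Graphs are finite and simple, $|H|$ is the number of vertices of $H$, and $[k]=\{1,\dots,k\}$. A set $C\subseteq V(H)$ is \emph{connected} if it is non-empty and $H[C]$ is connected. We identify components with their vertex sets, and write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. The number of $k$-cliques in $G$ is $\Clique_k(G)$. Given a colouring $f:V(G)\to[k]$, not necessarily proper, a set or tuple of vertices is \emph{colourful} if it contains exactly one vertex of each colour.

A \emph{tree decomposition} of $H$ assigns a \emph{bag} of vertices of $H$ to each node of a tree, so that every edge lies in some bag and, for each vertex, the nodes whose bags contain it form a non-empty subtree. The \emph{treewidth} $\tw(H)$ is the least $w$ for which there is a tree decomposition with bags of size at most $w+1$.

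Disjoint paths are always vertex-disjoint, including their ends. We use Menger's theorem in the following form \cite[Theorem 3.3.1]{Diestel}.

\begin{thm}[Menger]
\label{menger}
Let $A,B\subseteq V(H)$. If no set of fewer than $t$ vertices meets every path from $A$ to $B$, then $H$ contains $t$ disjoint paths from $A$ to $B$.
\end{thm}

\subsection{Parameterised Counting Complexity}

An \emph{fpt-algorithm} runs in time $g(k)n^{O(1)}$ on inputs of size $n$ and parameter $k$, with $g$ computable. An \emph{fpt reduction} is such an algorithm in which the parameters of the instances produced are bounded by a computable function of $k$. The problem \pdec{Clique}, of deciding whether $\Clique_k(G)>0$, is \Wone-complete under fpt many-one reductions \cite{DF}. The problem \pcount{Clique}, of computing $\Clique_k(G)$, is \sWone-complete under fpt parsimonious reductions \cite{FG}. Each class is closed under the reductions just named. As in \cite{Meeks}, \sWone-hardness is meant with respect to fpt Turing reductions.

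An \emph{FPTRAS} \cite{AR} is a randomised algorithm which, given also $\epsilon,\delta\in(0,1)$, returns the required count up to relative error $\epsilon$ with probability at least $1-\delta$, in time $g(k)\cdot\mathrm{poly}(n,1/\epsilon,\log(1/\delta))$. The hypothesis that \Wone{} differs from FPT under randomised parameterised reductions \cite{DFR} is used only through its consequence that \pdec{Clique} has no randomised fpt-algorithm with one-sided error.\footnote{We take $g$ to be computable here too. If arbitrary $g$ is allowed in both the FPTRAS and the hypothesis, the proofs are unchanged.}

\subsection{The Model}

We work in the model of Jerrum and Meeks \cite{JM1,JM2}, regarding a labelled $k$-vertex graph as a graph on $[k]$. A \emph{property} is a sequence $\Phi=(\phi_1,\phi_2,\dots)$, where $\phi_k$ maps graphs on $[k]$ to $\{0,1\}$ and $k\mapsto\phi_k$ is computable. For distinct vertices $v_1,\dots,v_k$ of $G$, let $G[v_1,\dots,v_k]$ be the graph on $[k]$ in which $ij$ is an edge exactly when $v_iv_j\in E(G)$. The tuple $(v_1,\dots,v_k)$ is \emph{good} if $\phi_k(G[v_1,\dots,v_k])=1$. We consider three problems, each with parameter $k$.

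\begin{quote}
\pcount{ISWP}$(\Phi)$: given $G$ and $k$, compute the number $N_\Phi(G,k)$ of good $k$-tuples.

\pcount{MISWP}$(\Phi)$: given $G$, $k$ and $f:V(G)\to[k]$, compute the number $N_\Phi(G,k,f)$ of colourful good $k$-tuples.

\pdec{MISWP}$(\Phi)$: given $G$, $k$ and $f$, decide whether $N_\Phi(G,k,f)>0$.
\end{quote}
The abbreviations stand for \textsc{(Multicolour) Induced Subgraph With Property}.

For a graph $H$, let $a(H)$ be the number of orderings of $V(H)$ that are good tuples in $H$. This number depends only on the isomorphism type of $H$, and
\begin{equation}
\label{sum}
N_\Phi(G,k,f)=\sum_{U\text{ colourful}}a(G[U]).
\end{equation}
The class $\minstar(\Phi)$ of \emph{edge-minimal} graphs consists of those $H$ such that $a(H)>0$, but $a(H')=0$ for every proper spanning subgraph $H'$ of $H$.

The next two notions are needed only for Corollary~\ref{dichotomy}. The property $\Phi$ is \emph{monotone} if $\phi_k=1$ is preserved by adding edges. It is \emph{uniformly monotone} if, in addition, every edge-minimal labelled graph satisfying some $\phi_k$ lies in $\minstar(\Phi)$ once its labels are forgotten.

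\section{The Complexity Landscape}
\label{landscape}

\subsection{Existing results}

Unbounded treewidth was shown to cause hardness in homomorphism problems by Grohe, Schwentick and Segoufin \cite{GSS} and Grohe \cite{Grohe} for decision, and by Dalmau and Jonsson \cite{DJ} for counting. Curticapean and Marx \cite{CM} treated the counting of subgraphs, and Meeks \cite{Meeks} treated arbitrary properties. On the algorithmic side, colour-coding gives the following result, which plays no part in the hardness proofs.

\begin{thm}[\cite{AYZ,JM1}; see \cite{Meeks} for this formulation]
\label{algorithms}
If $\Phi$ is monotone and the edge-minimal labelled graphs satisfying $\Phi$ have bounded treewidth, then \pdec{MISWP}$(\Phi)$ is in FPT and \pcount{MISWP}$(\Phi)$ has an FPTRAS.
\end{thm}

\subsection{Methods}

\subsubsection*{Grid minors}

All the hardness proofs just mentioned use the Excluded Grid Theorem of Robertson and Seymour \cite{RS5}. So does the streamlined proof of Grohe's theorem by Chen and M\"uller \cite{ChM}, in which the reduction is brief and the difficulty lies almost entirely in that theorem. From \cite{Meeks} we keep the observation that edge-minimality rules out every colourful set that misses an edge of the pattern. The encoding of a solution by locally consistent partial assignments is standard; see Marx \cite{Marx} and \cite{ChM}.

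\subsubsection*{Grid-like minors}

Reed and Wood \cite{RW} showed that large treewidth forces a \emph{grid-like minor}, which could replace the grid in these reductions. They first use the duality between treewidth and brambles to find disjoint paths, any two of which are joined by many disjoint paths \cite[Lemma 3.2]{RW}. They then control the overlaps between the joining systems, using the extremal function for clique minors and the Lov\'asz Local Lemma. Our Lemma~\ref{hubs} is a weak form of their first step, with connected sets in place of paths, and we prove it from the definition of treewidth. We do not need their second step at all.

\subsubsection*{Flows and digits}

Marx \cite{Marx} and Curticapean, D\"oring, Neuen and Wang \cite{CDNW} avoid grids by routing many small pieces of an instance through the pattern. They use approximate max-flow min-cut theorems for multicommodity flows, and obtain lower bounds under the Exponential Time Hypothesis rather than \Wone-hardness. Recently Lanzinger \cite{Lanzinger} proved \Wone-hardness of the homomorphism problem for hypergraph classes of unbounded submodular width. He first shows that such classes admit embeddings of cliques, by pairwise touching connected sets, whose size is arbitrarily large compared with their congestion. He then reduces from \pdec{Clique}, writing vertices as strings of digits.

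The digit encoding is thus not new, and \cite{Lanzinger} and \cite{RW} are the works closest to ours. Our contribution is the observation that, with digits, the first step of Reed and Wood is already enough. The required connected sets are given by the single formula \eqref{B} below, and the reduction that results preserves the number of solutions.

\subsection{Relationships between the problems}

The following two facts are due to Jerrum and Meeks \cite{JM1,JM2}. We include proofs for completeness.

\begin{prop}
\label{membership}
For every property $\Phi$, both \pcount{ISWP}$(\Phi)$ and \pcount{MISWP}$(\Phi)$ are in \sWone, and \pdec{MISWP}$(\Phi)$ is in \Wone.
\end{prop}
\begin{proof}
Form a graph on the triples $(F,i,v)$, where $F$ is a graph on $[k]$ with $\phi_k(F)=1$, $i\in[k]$ and $v\in V(G)$. Join $(F,i,v)$ to $(F,j,w)$ if $i\ne j$, $v\ne w$ and $ij\in E(F)\Leftrightarrow vw\in E(G)$; in the multicolour case require also that $f(v)\ne f(w)$. The $k$-cliques of this graph are the sets $\{(F,i,v_i):i\in[k]\}$ in which $(v_1,\dots,v_k)$ is a (colourful) good tuple and $F=G[v_1,\dots,v_k]$. This is an fpt parsimonious reduction to the clique problem.
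\end{proof}

\begin{prop}
\label{uncolour}
For every property $\Phi$, there is an fpt Turing reduction from \pcount{MISWP}$(\Phi)$ to \pcount{ISWP}$(\Phi)$.
\end{prop}
\begin{proof}
We have
\[
N_\Phi(G,k,f)=\sum_{I\subseteq[k]}(-1)^{k-|I|}N_\Phi\bigl(G[f^{-1}(I)],k\bigr).
\]
Indeed, a good tuple whose set of colours is $J$ contributes $\sum_{J\subseteq I\subseteq[k]}(-1)^{k-|I|}$ to the right-hand side, and this is $1$ if $J=[k]$ and $0$ otherwise.
\end{proof}

\section{The new proof}
\label{new}

In Section~\ref{large} we encode the $k$-cliques of any graph as colourful copies of any pattern of treewidth greater than $3k^4$. The complexity results are deduced in Section~\ref{results}.

\subsection{Graphs of large treewidth}
\label{large}

We begin with the classical link between treewidth and balanced separators, together with its usual proof (see \cite{RS13,Reed}).

\begin{lma}
\label{balanced}
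Let $s\ge1$ be an integer and suppose that $\tw(H)>3s$. Then there is a set $Z\subseteq V(H)$ such that, whenever $|S|\le s$, some component of $H-S$ contains more than half of $Z$.
\end{lma}
\begin{proof}
Suppose not. We show by induction on $|C|$ that, if $C\subseteq V(H)$ is non-empty and $|N(C)|\le2s$, then $H[C\cup N(C)]$ has a tree decomposition with bags of size at most $3s+1$, one of which contains $N(C)$. Taking $C=V(H)$ then gives a contradiction.

Choose $v\in C$ and put $Z=N(C)\cup\{v\}$. By assumption there is a set $S$ with $|S|\le s$ such that every component of $H-S$ contains at most $\lfloor|Z|/2\rfloor\le s$ vertices of $Z$. Put $R=Z\cup(S\cap C)$, so that $|R|\le3s+1$. Each component $D$ of $H[C\setminus R]$ lies in a component $D'$ of $H-S$. We have $N(D)\subseteq R$, and hence $N(D)\subseteq S\cup(Z\cap D')$. Thus $|N(D)|\le2s$, and since $v\notin D$ the induction hypothesis applies to $D$. Create a node with bag $R$ and, for each such $D$ (there may be none), join it to a node whose bag contains $N(D)$ in the decomposition obtained for $D$. The result is the required decomposition.
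\end{proof}

The only structure we need in $H$ is found greedily.

\begin{lma}
\label{hubs}
Let $m,t\ge1$ be integers and suppose that $\tw(H)>3mt$. Then $H$ has $m$ pairwise disjoint connected sets, any two of which are joined by $t$ disjoint paths.
\end{lma}
\begin{proof}
Take $Z$ from Lemma~\ref{balanced} with $s=mt$. For $|S|\le mt$, let $C(S)$ be the component of $H-S$ containing more than half of $Z$. Any two of these components intersect, and so $C(S)\subseteq C(T)$ whenever $T\subseteq S$. Call a set \emph{large} if it meets $C(T)$ for every $T$ with $|T|<t$. Every $C(S)$ is large. If $|T|<t$, then $C(T)$ contains a path between any two large sets, and this path avoids $T$. By Theorem~\ref{menger}, any two large sets are therefore joined by $t$ disjoint paths.

It remains to find $m$ disjoint large connected sets. Let $S_0=\emptyset$. For $j=1,\dots,m$, given $S_{j-1}$ of size at most $(j-1)t$, let $P_j$ be an inclusion-minimal large connected subset of $C(S_{j-1})$. Choose $v\in P_j$ such that $P_j\setminus\{v\}$ is connected or empty, for instance a leaf of a spanning tree. Then $P_j\setminus\{v\}$ is not large, so it misses $C(T)$ for some $T$ with $|T|<t$. Put $S_j=S_{j-1}\cup T\cup\{v\}$. Then $|S_j|\le jt$, and $C(S_j)\subseteq C(T)\setminus\{v\}$ is disjoint from $P_j$. All the later sets $P_{j+1},\dots,P_m$ lie in $C(S_j)$, so they are disjoint from $P_j$ too.
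\end{proof}

\subsubsection{Construction}
\label{construction}

Let $k\ge2$, put $t=k^2$, and let $H$ be a graph on the vertex set $[|H|]$ with $\tw(H)>3k^4$. Since $k+\binom k2\le k^2$, Lemma~\ref{hubs} provides pairwise disjoint connected sets $P_i$ and $P_{\{i,j\}}$, one for each element and each two-element subset of $[k]$. It also provides, for each ordered pair $i\ne j$, disjoint paths $Q_{i,j}^1,\dots,Q_{i,j}^t$ from $P_i$ to $P_{\{i,j\}}$. Paths belonging to different ordered pairs may intersect in any way, and may pass through the other sets. For $(i,d)\in[k]\times[t]$, define
\begin{equation}
\label{B}
B_{i,d}=P_i\cup\bigcup_{j\ne i}\bigl(V(Q_{i,j}^d)\cup P_{\{i,j\}}\bigr).
\end{equation}
This is a connected set; its vertices will store digit $d$ of the $i$th vertex of a clique. For $h\in V(H)$, let $X(h)=\{(i,d):h\in B_{i,d}\}$. The vertex $h$ lies in at most one of the disjoint sets $P_i$ and $P_{\{i,j\}}$, which accounts for at most $2t$ elements of $X(h)$. It lies on at most one path for each ordered pair $(i,j)$, which accounts for at most $k(k-1)$ more. Hence
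\begin{equation}
\label{load}
|X(h)|\le 2t+k(k-1)\le3t.
\end{equation}

Now let $G$ be a graph with $n$ vertices, and put $b=\lceil n^{1/t}\rceil$, so that $n\le b^t\le2^tn$. Identify $V(G)$ with a subset of $[b]^t$. Call a pair $(u,w)$ of elements of $[b]^t$ an \emph{increasing edge} if $uw\in E(G)$ and $u$ precedes $w$ lexicographically. If a map $\alpha$ into $[b]$ is defined on all of $\{i\}\times[t]$, its $i$th \emph{row} is $\alpha(i,\cdot)\in[b]^t$. For $h\in P_{\{i,j\}}$, the set $X(h)$ contains $\{i,j\}\times[t]$, so every map on $X(h)$ has both an $i$th and a $j$th row.

The coloured graph $G_H$ is defined as follows.
\begin{description}
\item[Vertices:] all pairs $(h,\alpha)$ with $h\in V(H)$ and $\alpha:X(h)\to[b]$, subject to one condition: if $h\in P_{\{i,j\}}$ with $i<j$, then $(\alpha(i,\cdot),\alpha(j,\cdot))$ is an increasing edge.
\item[Edges:] $(h,\alpha)$ and $(h',\alpha')$ are adjacent if $hh'\in E(H)$ and the maps $\alpha,\alpha'$ agree on $X(h)\cap X(h')$.
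\item[Colours:] $f(h,\alpha)=h$.
\end{description}
If $X(h)=\emptyset$, then $\alpha$ is the empty map and there is exactly one vertex of colour $h$. By \eqref{load}, each colour class has at most $b^{3t}\le8^tn^3$ vertices. The sets and paths in $H$ can be found by exhaustive search, so $G_H$ can be built in time $g(k,|H|)\,n^{O(1)}$ for a computable function $g$.

\subsubsection{Analysis of the construction}

\begin{lma}
\label{count}
For every colourful set $U\subseteq V(G_H)$, the colouring $f$ is an isomorphism from $G_H[U]$ to a spanning subgraph of $H$. This subgraph is $H$ itself for exactly $\Clique_k(G)$ colourful sets $U$.
\end{lma}
\begin{proof}
The first statement is immediate from the definition of the edges. Write $U=\{(h,\alpha_h):h\in V(H)\}$. The subgraph is all of $H$ if and only if $\alpha_h$ and $\alpha_{h'}$ agree on $X(h)\cap X(h')$ for every edge $hh'$ of $H$. As each $B_{i,d}$ is connected, this holds if and only if, for each $(i,d)$, the value $\alpha_h(i,d)$ is the same for all $h\in B_{i,d}$. Equivalently, the maps $\alpha_h$ are the restrictions of one array $x:[k]\times[t]\to[b]$, which is unique because no $B_{i,d}$ is empty.

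Given an array $x$, the pairs $(h,x|_{X(h)})$ are all vertices of $G_H$ if and only if $(x(i,\cdot),x(j,\cdot))$ is an increasing edge for all $i<j$, because no $P_{\{i,j\}}$ is empty. Since $k\ge2$, this says precisely that the rows of $x$ list a $k$-clique of $G$ in increasing order.
\end{proof}

\subsection{Complexity results}
\label{results}

All three hardness results come from one identity. The clique problem is trivial for $k=1$, so we assume throughout that $k\ge2$.

\begin{prop}
\label{reduction}
Let $\Phi$ be a property such that $\minstar(\Phi)$ has unbounded treewidth. Given $(G,k)$, an fpt-algorithm can compute a graph $H$ depending only on $k$, the positive integer $a(H)$, and a graph $G_H$ with a colouring $f$, such that
\begin{equation}
\label{identity}
N_\Phi(G_H,|H|,f)=a(H)\cdot\Clique_k(G).
\end{equation}
\end{prop}
\begin{proof}
Treewidth, the function $a$ and membership of $\minstar(\Phi)$ are all computable. List all graphs in order of size until one is found with $H\in\minstar(\Phi)$ and $\tw(H)>3k^4$. The search ends by hypothesis, and depends only on $k$. Construct $G_H$ and $f$ as in Section~\ref{construction}. By Lemma~\ref{count}, exactly $\Clique_k(G)$ colourful sets induce a copy of $H$, and each of them contributes $a(H)$ to the sum \eqref{sum}. Every other colourful set induces a copy of a proper spanning subgraph of $H$, and contributes $0$ by the minimality of $H$.
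\end{proof}

\subsubsection*{Exact counting}

\begin{thm}
\label{exact}
Let $\Phi$ be a property such that $\minstar(\Phi)$ has unbounded treewidth. Then \pcount{ISWP}$(\Phi)$ and \pcount{MISWP}$(\Phi)$ are \sWone-complete.
\end{thm}
\begin{proof}
By \eqref{identity}, one call to \pcount{MISWP}$(\Phi)$ with parameter $|H|$, followed by division by $a(H)$, solves \pcount{Clique}. Proposition~\ref{uncolour} transfers the hardness to \pcount{ISWP}$(\Phi)$, and Proposition~\ref{membership} gives membership.
\end{proof}

\subsubsection*{Decision and approximate counting in the multicolour setting}

\begin{thm}
\label{decision}
Let $\Phi$ be a property such that $\minstar(\Phi)$ has unbounded treewidth. Then \pdec{MISWP}$(\Phi)$ is \Wone-complete.
\end{thm}
\begin{proof}
By \eqref{identity}, the map $(G,k)\mapsto(G_H,|H|,f)$ is an fpt many-one reduction from \pdec{Clique}. Membership is again given by Proposition~\ref{membership}.
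\end{proof}

\begin{thm}
\label{approx}
Let $\Phi$ be a property such that $\minstar(\Phi)$ has unbounded treewidth. Then \pcount{MISWP}$(\Phi)$ has no FPTRAS, unless \Wone{} equals FPT under randomised parameterised reductions.
\end{thm}
\begin{proof}
Suppose that there is an FPTRAS, and let $(G,k)$ be an instance of \pdec{Clique} with $n$ vertices. By \eqref{identity}, we can test any subgraph of $G$ for a $k$-clique, with error probability at most $1/(3n)$: run the FPTRAS with $\epsilon=1/2$ and $\delta=1/(3n)$, and see whether its output is positive.

The usual self-reduction makes the error one-sided. Consider the vertices of $G$ in turn, and delete a vertex if the test reports that the current graph has a $k$-clique without it. Accept if the graph left at the end is a complete graph on $k$ vertices. A no-instance is never accepted. On a yes-instance, all $n$ tests are correct with probability at least $2/3$. In that event the final graph contains a $k$-clique, and every vertex outside this clique was deleted in its turn, so we accept. This is a randomised fpt-algorithm for \pdec{Clique} with one-sided error.
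\end{proof}

The two dichotomies of \cite{Meeks} follow as they do there.

\begin{cor}
\label{dichotomy}
Let $\Phi$ be uniformly monotone. If $\minstar(\Phi)$ has bounded treewidth, then \pdec{MISWP}$(\Phi)$ is in FPT and \pcount{MISWP}$(\Phi)$ has an FPTRAS. Otherwise the first problem is \Wone-complete, and the second has no FPTRAS unless \Wone{} equals FPT under randomised parameterised reductions.
\end{cor}
\begin{proof}
Every edge-minimal labelled graph satisfying $\Phi$ lies in $\minstar(\Phi)$, so Theorem~\ref{algorithms} applies in the first case. Theorems~\ref{decision} and~\ref{approx} apply in the second.
\end{proof}

\section{Future directions}
\label{future}

Section~\ref{large} makes no reference to $\Phi$. For any recursively enumerable class of patterns of unbounded treewidth, it gives a parsimonious reduction from the clique problem to the problem of counting colour-preserving copies of a pattern whose vertices have distinct colours. It therefore also reproves, without grids, the hardness of \pcount{PartitionedSub} from \cite{CM} and of its decision version. It is natural to ask which other grid-based hardness proofs can be shortened in the same way.

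The treewidth we require, $3k^4$, is smaller for large $k$ than the bound $k^6\,\mathrm{polylog}\,k$ recently announced for forcing a $k\times k$ grid minor \cite{Haj}. We have made no attempt to optimise it, and it would be interesting to know how far the exponent can be lowered by an equally short argument.

Finally, the colours are what force a solution to use one vertex from each class of $G_H$, and the inclusion--exclusion that removes them is available only for exact counting. Our argument therefore has no bearing on the conjecture in \cite{Meeks} about the uncoloured decision problem for uniformly monotone properties.

\begin{thebibliography}{99}

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick, Color-coding, \emph{J. ACM} 42 (1995), 844--856.

\bibitem{AR} V.~Arvind and V.~Raman, Approximation algorithms for some parameterized counting problems, \emph{Proc. ISAAC 2002}, LNCS 2518, 453--464.

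\bibitem{ChM} H.~Chen and M.~M\"uller, One hierarchy spawns another: graph deconstructions and the complexity classification of conjunctive queries, \emph{ACM Trans. Comput. Log.} 18 (2017); arXiv:1307.1353.

\bibitem{CDNW} R.~Curticapean, S.~D\"oring, D.~Neuen and J.~Wang, Can you link up with treewidth?, \emph{Proc. STACS 2025}, LIPIcs 327, article 28; arXiv:2410.02606.

\bibitem{CM} R.~Curticapean and D.~Marx, Complexity of counting subgraphs: only the boundedness of the vertex-cover number counts, \emph{Proc. FOCS 2014}, 130--139.

\bibitem{DJ} V.~Dalmau and P.~Jonsson, The complexity of counting homomorphisms seen from the other side, \emph{Theoret. Comput. Sci.} 329 (2004), 315--323.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{DF} R.~G.~Downey and M.~R.~Fellows, Fixed-parameter tractability and completeness II: on completeness for W[1], \emph{Theoret. Comput. Sci.} 141 (1995), 109--131.

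\bibitem{DFR} R.~G.~Downey, M.~R.~Fellows and K.~W.~Regan, Parameterized circuit complexity and the W hierarchy, \emph{Theoret. Comput. Sci.} 191 (1998), 97--115.

\bibitem{FG} J.~Flum and M.~Grohe, The parameterized complexity of counting problems, \emph{SIAM J. Comput.} 33 (2004), 892--922.

\bibitem{Grohe} M.~Grohe, The complexity of homomorphism and constraint satisfaction problems seen from the other side, \emph{J. ACM} 54 (2007), article 1.

\bibitem{GSS} M.~Grohe, T.~Schwentick and L.~Segoufin, When is the evaluation of conjunctive queries tractable?, \emph{Proc. STOC 2001}, 657--666.

\bibitem{Haj} M.~Hajiaghayi, A polynomial-time sixth-power excluded grid theorem, arXiv:2611.16755, 2026.

\bibitem{JM1} M.~Jerrum and K.~Meeks, The parameterised complexity of counting connected subgraphs and graph motifs, \emph{J. Comput. System Sci.} 81 (2015), 702--716.

\bibitem{JM2} M.~Jerrum and K.~Meeks, Some hard families of parameterized counting problems, \emph{ACM Trans. Comput. Theory} 7 (2015); arXiv:1310.6524.

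\bibitem{Lanzinger} M.~Lanzinger, FPT iff PTIME for homomorphism problems on sparse-incidence and bounded-independence patterns, arXiv:2609.21840, 2026.

\bibitem{Marx} D.~Marx, Can you beat treewidth?, \emph{Theory Comput.} 6 (2010), 85--112.

\bibitem{Meeks} K.~Meeks, The challenges of unbounded treewidth in parameterised subgraph counting problems, \emph{Discrete Appl. Math.} 198 (2016), 170--194; arXiv:1402.5857.

\bibitem{Reed} B.~A.~Reed, Tree width and tangles: a new connectivity measure and some applications, in \emph{Surveys in Combinatorics 1997}, Cambridge University Press, 87--162.

\bibitem{RW} B.~A.~Reed and D.~R.~Wood, Polynomial treewidth forces a large grid-like-minor, \emph{European J. Combin.} 33 (2012), 374--379; arXiv:0809.0724.

\bibitem{RS5} N.~Robertson and P.~D.~Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

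\bibitem{RS13} N.~Robertson and P.~D.~Seymour, Graph minors. XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.

\end{thebibliography}

\end{document}
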